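\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathscr P}
\newcommand{\MM}{\mathscr M}
\newcommand{\Cb}{\mathscr C_b}
\newcommand{\HH}{\mathcal H}
\newcommand{\JJ}{\mathcal J}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
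\DeclareMathOperator{\dom}{dom}

\title[Cournot--Nash limits with singular interactions]{From Nash to Cournot--Nash equilibria with discontinuous and singular interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the limits of Nash equilibria of $N$-player games with pairwise interactions. Machado, Mazanti and Pfeiffer proved that these limits are Cournot--Nash equilibria when the interaction kernel is bounded and continuous. We treat every lower semi-continuous kernel, infinite values included. In the limit, the profitable deviations of almost every player form a set that is negligible in the sense of potential theory. Conversely, every Cournot--Nash equilibrium of finite cost is a limit of approximate equilibria in pure strategies. The exceptional sets cannot be dropped in general. For a real-valued kernel with continuous diagonal on a compact space, they can be dropped for all individual costs if and only if the kernel is separately continuous. They also disappear for all Riesz kernels $|y-y'|^{-\alpha}$, $0<\alpha<d$, under a mild condition on the individual cost, and for first-order mean field games with Coulomb repulsion in dimension three.
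\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns large games in which the players interact in pairs. We ask how irregular the interaction may be before limits of Nash equilibria cease to be equilibria of the game with a continuum of players.

We use the model of Machado, Mazanti and Pfeiffer~\cite{MMP}. The types of the players lie in a Polish space $\X$ and their actions in a Polish space $\Y$. If player $i\in\{1,\dots,N\}$ has type $x_i$ and the actions are $y_1,\dots,y_N$, then player $i$ pays
\begin{equation}\label{eq:game}
 c(x_i,y_i)+L(y_i)+\frac2N\sum_{j\ne i}H(y_i,y_j).
\end{equation}
The types come from an i.i.d.\ sequence $(X_i)_{i\in\N}$ with an arbitrary law $\mu\in\PP(\X)$, defined on a probability space $(\Omega,\mathcal F,\mathbb P)$. In \emph{closed loop}, the whole sample is known to everyone. In \emph{open loop}, each player chooses a possibly random action as a function of their own type only, and minimizes the expected cost. Our only standing assumptions are the following.
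\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} The functions $c$, $L$ and $H$ take values in $[0,+\infty]$ and are lower semi-continuous (l.s.c.), and $H$ is symmetric.
\item\label{A2} The sets $\{L\le R\}$, $R\in\R$, are compact.
\end{enumerate}
We write $\ell(x,y)=c(x,y)+L(y)$ and, for a finite nonnegative measure $\eta$ on $\Y$,
\[
 U^\eta(y)=\int_\Y H(y,z)\dd\eta(z),\qquad
 \Phi(x,y,\eta)=\ell(x,y)+2U^\eta(y),\qquad
 \phi(x,\eta)=\inf_{y\in\Y}\Phi(x,y,\eta).
\]
Let $\PP_\mu(\X\times\Y)$ be the set of probability measures on $\X\times\Y$ with first marginal $\mu$. The second marginals of plans $\gamma,\gamma',\dots$ are denoted by $\nu,\nu',\dots$ The following notion goes back to Mas-Colell~\cite{MasColell}.

\begin{definition}\label{def:CN}
Given $\gamma\in\PP_\mu(\X\times\Y)$, the set of \emph{profitable deviations} at $(x,y)$ is
\[
 D(x,y)=\{z\in\Y:\Phi(x,z,\nu)<\Phi(x,y,\nu)\}.
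\]
The plan $\gamma$ is a \emph{Cournot--Nash equilibrium} if $D(x,y)=\emptyset$ for $\gamma$-a.e.\ $(x,y)$. Its \emph{social cost} is $\int\Phi(x,y,\nu)\dd\gamma$.
\end{definition}

With $\HH(\eta,\eta')=\int U^\eta\dd\eta'$, the potential of the limit game is $\JJ(\gamma)=\int\ell\dd\gamma+\HH(\nu,\nu)$, defined on $\PP_\mu(\X\times\Y)$; see~\cite{BC16,MMP}. We call $\HH(\eta,\eta)$ the \emph{energy} of $\eta$.

\subsection{Contributions of this work}

The main result of~\cite{MMP}, Theorems~4.7 and~4.13 there, has two parts. First, under a technical condition on the data, the particular Nash equilibria that minimize the $N$-player potential converge, up to a subsequence, to a Cournot--Nash equilibrium. Second, if $H\in\Cb(\Y\times\Y)$, then \emph{every} limit of Nash equilibria is a Cournot--Nash equilibrium. The second part excludes singular repulsions and kernels that grow at infinity, which leads to the following question.
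\begin{quote}\em
What are the limits of arbitrary Nash equilibria when nothing is assumed beyond \ref{A1} and \ref{A2}?
\end{quote}
One would like them all to be Cournot--Nash equilibria. This is false, even for strict equilibria, a bounded kernel and a smooth individual cost (Example~\ref{ex:strict}).

Our main result, Theorem~\ref{thm:main}, gives a statement that is always true. Call a set \emph{negligible} if it is null for every measure $\sigma$ whose potential $U^\sigma$ is bounded and continuous. Then, in both information structures:
\begin{itemize}
\item at every limit $\gamma$ of approximate Nash equilibria, $D(x,y)$ is negligible for $\gamma$-a.e.\ $(x,y)$;
\item every Cournot--Nash equilibrium of finite social cost is such a limit, with pure strategies.
\end{itemize}
In closed loop, a single event of probability one serves for all sequences of equilibria.

We then determine when the exceptional sets disappear. They do so when each function $H(z,\cdot)$ is bounded and continuous, which contains the second part of the theorem of~\cite{MMP}, and also under a growth condition (Corollary~\ref{cor:separate}). They do so for Riesz kernels in the whole range $0<\alpha<d$ under a mild condition on $\ell$, and then the action distributions of all Nash equilibria converge to one and the same measure (Theorem~\ref{thm:riesz}). In open loop and for an arbitrary l.s.c.\ cost $\ell$, limits of finite social cost still minimize $\JJ$ (Theorem~\ref{thm:open}). The corresponding closed-loop statement fails for approximate equilibria (Example~\ref{ex:blocking}).

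These results are sharp in two senses. For Riesz kernels, the negligible sets are those of zero capacity, and every compact set of zero capacity occurs as a set of profitable deviations (Example~\ref{ex:polar}). For real-valued kernels with continuous diagonal on a compact space, separate continuity is necessary and sufficient for all limits of approximate equilibria to be Cournot--Nash equilibria, whatever the other data (Theorem~\ref{thm:iff}). We do not obtain a characterization when the diagonal is discontinuous. Proposition~\ref{prop:monotone} shows that the answer is different there.

The method also bears on two questions raised in~\cite[Section~5]{MMP}. It applies to costs without a pairwise or potential structure (Theorem~\ref{thm:general}), and it produces recovery sequences in pure open-loop strategies (Remark~\ref{rem:recovery}).

\subsection{Related work}

\subsubsection*{Limits of large games}
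For continuous costs, the stability of equilibria as $N\to\infty$ is a classical subject; see Green~\cite{Green}, Blanchet and Carlier~\cite{BC14}, Lacker and Ramanan~\cite{LR}, and Chen, Wu and Xu~\cite{CWX20}. So is the approximation of equilibria of the continuum game~\cite{Carmona,CWX24}, and our converse uses the usual sampling construction. Fischer and Silva~\cite{FS} prove the convergence of symmetric open-loop equilibria for first-order mean field games with continuous couplings. Mazanti, Pfeiffer and Sadeghi Arjmand~\cite{MPS} study the limit game under the growth condition that appears in Corollary~\ref{cor:separate}.

\subsubsection*{Discontinuous games}
We compare the cost of a player with the cost that a fixed mixed deviation guarantees against all nearby populations. This idea is that of Reny's payoff security~\cite{Reny}. The additional difficulty here is that $c$ is only l.s.c.\ in the type, so that nearby types may have unrelated sets of admissible actions.

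\subsubsection*{Potential theory}
Testing against measures with continuous potentials is the classical way to prove the lower envelope theorem; see Choquet~\cite{Choquet}, Brelot~\cite{Brelot} and Landkof~\cite{Landkof}. Reznikov, Saff and Vlasiuk~\cite{RSV} combined that theorem with averages over small balls to show that the minimum of a Riesz-like potential over a regular compact set is narrowly continuous in the measure. This essentially gives the first assertion of Theorem~\ref{thm:riesz} when $\ell$ vanishes on such a set and is infinite elsewhere. We use their averaging argument.

\subsection{Examples}

\subsubsection*{Location games}
Take $\Y=\R^d$ and $H(y,y')=W(y-y')$, with $W\ge0$ even and l.s.c. If $W\in L^1+L^\infty$, then negligible sets have zero Lebesgue measure. Hence, for all l.s.c.\ individual costs, the limit actions are optimal against almost every deviation.

\subsubsection*{Lagrangian mean field games}
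Let the types be initial positions and the actions be curves, and take $H(y,y')=\int_0^T|y(t)-y'(t)|^{-\alpha}\dd t$. For $0<\alpha<\min\{2,d\}$, Theorem~\ref{thm:lagrangian} identifies the limits of approximate Nash equilibria with the equilibria of the mean field game. This is the largest range in which finite costs are possible for every initial distribution, and it includes Coulomb repulsion in $\R^3$.

\subsection{Organization of this paper}
Section~\ref{sec:prelim} introduces negligible sets and approximate equilibria. Section~\ref{sec:main} proves the results for arbitrary kernels, and Section~\ref{sec:exact} applies them to specific classes. Section~\ref{sec:sharp} contains the counterexamples and the characterization. Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries in measure theory and potential theory}\label{sec:prelim}

\subsection{Semi-continuity}
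Let $\MM(\Y)$ be the set of nonnegative Borel measures on $\Y$ of mass at most one. It is Polish for the narrow convergence, denoted by $\wto$, and we fix a bounded compatible metric $\mathsf d$ on it. We often use the fact that a nonnegative l.s.c.\ function on a metric space is an increasing limit of nonnegative bounded Lipschitz functions.

\begin{lemma}\label{lem:lsc}
The functions $\Phi$ and $\phi$ are l.s.c.\ on $\X\times\Y\times\MM(\Y)$ and $\X\times\MM(\Y)$, and the infimum defining $\phi$ is attained.
\end{lemma}
\begin{proof}
If $H$ is bounded and Lipschitz, $(y,\eta)\mapsto U^\eta(y)$ is continuous. In general this map is a supremum of such maps, so $\Phi$ is l.s.c. Since $\Phi\ge L$, the infimum is attained by~\ref{A2}. Suppose that $(x_n,\eta_n)\to(x,\eta)$ and $\phi(x_n,\eta_n)\le t$. The corresponding minimizers lie in the compact set $\{L\le t\}$, and any cluster point $y$ satisfies $\Phi(x,y,\eta)\le t$.
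\end{proof}

\begin{lemma}\label{lem:countable}
Let $Z$ be a separable metric space. There is a countable family $\mathcal V(Z)$ of nonnegative functions in $\Cb(Z)$ such that every bounded upper semi-continuous $f\colon Z\to\R_+$ is the pointwise limit of a nonincreasing sequence in $\mathcal V(Z)$.
\end{lemma}
\begin{proof}
Let $(w_k)$ be dense in $Z$. Take all finite minima of the functions
\[
 w\mapsto\min\{M,\,q+n\,d_Z(w,w_k)\},\qquad M,n,k\in\N,\quad q\in\mathbb Q_+.
\]
Fix an integer $M\ge\sup f$, a point $w_0$ and a rational $q>f(w_0)$. Choose $r>0$ with $f<q$ on $B(w_0,2r)$, and $n\ge M/r$. If $w_k\in B(w_0,r)$, the function above dominates $f$, and its value at $w_0$ is at most $q+n\,d_Z(w_0,w_k)$. So $f$ is the infimum of the members of $\mathcal V(Z)$ that dominate it. These form a countable family which is stable under finite minima.
\end{proof}

Besides the usual strong law of large numbers, we use the one for $U$-statistics~\cite{Hoeffding}: if $(Z_i)$ is i.i.d.\ and $h$ is symmetric with $h(Z_1,Z_2)$ integrable, then, almost surely,
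\begin{equation}\label{eq:ustat}
 \frac1{N^2}\sum_{1\le i\ne j\le N}h(Z_i,Z_j)\longrightarrow\mathbb E\,h(Z_1,Z_2).
\end{equation}

\subsection{Regular measures and negligible sets}

\begin{definition}
A finite nonnegative measure $\sigma$ on $\Y$ is \emph{regular} if $U^\sigma\in\Cb(\Y)$. It is \emph{$L$-regular} if $U^\sigma\le C(1+L)$ for some $C\ge1$ and the restriction of $U^\sigma$ to each set $\{L\le R\}$ is continuous. A Borel set is \emph{negligible} (resp.\ \emph{$L$-negligible}) if it is null for all regular (resp.\ $L$-regular) measures.
\end{definition}

\begin{lemma}\label{lem:restrict}
Let $0\le\sigma'\le\sigma$. If the restriction of $U^\sigma$ to a set is finite and continuous, so is that of $U^{\sigma'}$. In particular, regularity and $L$-regularity pass from $\sigma$ to $\sigma'$.
\end{lemma}
\begin{proof}
On that set, the l.s.c.\ function $U^{\sigma'}=U^\sigma-U^{\sigma-\sigma'}$ is also upper semi-continuous.
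\end{proof}

\begin{example}\label{ex:convolution}
Let $\Y=\R^d$ and $H(y,y')=W(y-y')$ with $W\in L^1+L^\infty$. The convolution of $W$ with the indicator of a ball is bounded and continuous. Hence negligible sets have zero Lebesgue measure.
\end{example}

\begin{example}\label{ex:riesz}
Let $\Y=\R^d$ and $H(y,y')=|y-y'|^{-\alpha}$ with $0<\alpha<d$. We recall two facts from~\cite[Chapter~I]{Landkof}. The \emph{continuity principle} says that, if the potential of a compactly supported measure has a finite continuous restriction to the support, then it is finite and continuous on $\R^d$. The \emph{energy principle} says that, if $\eta$ and $\eta'$ have finite energy, then $\HH(\eta-\eta',\eta-\eta')$ is well defined and nonnegative, and vanishes only for $\eta=\eta'$.

Let $\sigma$ have finite energy. Lusin's theorem gives increasing compact sets $K_k$, exhausting $\sigma$, on which $U^\sigma$ is finite and continuous. By Lemma~\ref{lem:restrict} and the continuity principle, $\one_{K_k}\sigma$ has a continuous potential, which is bounded since it vanishes at infinity. Thus
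\begin{equation}\label{eq:exhaust}
 \text{every measure of finite energy is an increasing limit of regular measures.}
\end{equation}
Regular measures have finite energy. So a Borel set is negligible if and only if it is null for all measures of finite energy, that is, if and only if it has zero capacity.
\end{example}

\subsection{Profiles and approximate equilibria}
The two information structures can be treated together. Set $m_i=\delta_{X_i(\omega)}$ in closed loop and $m_i=\mu$ in open loop. A strategy of player $i$ is a plan $\gamma_{N,i}\in\PP(\X\times\Y)$ with first marginal $m_i$. It is \emph{pure} if it is concentrated on the graph of a Borel map. Given a profile $(\gamma_{N,i})_{i=1}^N$ with second marginals $\nu_{N,i}$, we set
\[
 \gamma_N=\frac1N\sum_i\gamma_{N,i},\qquad \mu_N=\frac1N\sum_i m_i,\qquad
 \nu_N=\frac1N\sum_i\nu_{N,i},\qquad \nu_{N,-i}=\frac1N\sum_{j\ne i}\nu_{N,j}.
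\]
By independence, the expectation of~\eqref{eq:game} equals $\int\Phi(x,y,\nu_{N,-i})\dd\gamma_{N,i}$ in both cases. In open loop, $\gamma_N$ is the expectation of the random plan used in~\cite{MMP}, so it converges to $\gamma$ whenever that random plan does. The \emph{regret} of player $i$ and the \emph{mean regret} are
\[
 r_{N,i}(x,y)=\Phi(x,y,\nu_{N,-i})-\phi(x,\nu_{N,-i}),\qquad e_N=\frac1N\sum_i\int r_{N,i}\dd\gamma_{N,i},
\]
with the convention $\infty-\infty=0$.

\begin{definition}
A sequence of profiles, indexed by an infinite set of integers $N$, is \emph{asymptotically Nash} if $e_N\to0$. Its \emph{limit}, when it exists, is the narrow limit of $\gamma_N$.
\end{definition}

In closed loop, an $\eps$-Nash equilibrium satisfies $e_N\le\eps$. The same holds in open loop if the costs are finite. Indeed, by measurable selection~\cite[Theorem~18.1]{Kechris}, the least cost that player $i$ can obtain is $\int\phi(x,\nu_{N,-i})\dd\mu$. Open-loop equilibria do have finite costs when $H$ is bounded and $\inf\JJ<\infty$, as in~\cite{MMP}, and also under~\ref{A3} below.

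\begin{lemma}\label{lem:profile}
If $\gamma_N\wto\gamma$, then $\max_i\mathsf d(\nu_{N,-i},\nu)\to0$. Moreover, for every l.s.c.\ function $f\ge0$ on $\X\times\Y\times\MM(\Y)$,
\[
 \int f(x,y,\nu)\dd\gamma\le\liminf_{N\to\infty}\frac1N\sum_i\int f(x,y,\nu_{N,-i})\dd\gamma_{N,i}.
\]
\end{lemma}
\begin{proof}
The nonnegative measure $\nu_N-\nu_{N,-i}$ has mass $1/N$, which gives the first claim. The averages therefore converge to the left-hand side when $f$ is bounded and Lipschitz. The general case follows by monotone convergence.
\end{proof}

\emph{Convention.} Our statements on asymptotically Nash sequences hold in open loop, and in closed loop for all $\omega$ in an event $\Omega_0$ of probability one. This event depends on the data of the game, but not on the sequence or its limit. We always require $\mu_N\wto\mu$ on $\Omega_0$, so that all limits belong to $\PP_\mu(\X\times\Y)$.

\section{Limits of Nash equilibria for arbitrary kernels}\label{sec:main}

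\subsection{Types that can guarantee a given cost}
In closed loop, the deviations that matter depend on the limit, which depends on the sample. We therefore cannot apply the law of large numbers to each deviation. We apply it to countably many closed sets of types instead.

Let $F\colon\X\times\Y\times\MM(\Y)\to[0,+\infty]$ be l.s.c.\ with $F(x,y,\eta)\ge L(y)$. The main example is $F=\Phi$. For a Borel function $u\colon\MM(\Y)\to[0,+\infty]$ with $u(0)<\infty$, define
\[
 S_u=\Big\{x\in\X:\ \exists\,\sigma\in\PP(\Y)\ \text{ such that }\int F(x,z,\eta)\dd\sigma(z)\le u(\eta)\ \text{ for all }\eta\in\MM(\Y)\Big\}.
\]
This set is closed. Indeed, let $x_n\in S_u$ converge to $x$, with associated measures $\sigma_n$. Then $\int L\dd\sigma_n\le u(0)$, so a subsequence of $(\sigma_n)$ converges by~\ref{A2} and Prokhorov's theorem. The inequalities pass to the limit by lower semi-continuity.

\begin{proposition}\label{prop:key}
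For $i\le N$, let $\gamma_{N,i}\in\PP(\X\times\Y)$ and $Q_{N,i}\in\PP(\MM(\Y))$. Set
\[
 F_{N,i}(x,y)=\int F(x,y,\eta)\dd Q_{N,i}(\eta),\qquad \rho_{N,i}(x,y)=F_{N,i}(x,y)-\inf_{z\in\Y}F_{N,i}(x,z).
\]
Assume that $\gamma_N=\frac1N\sum_i\gamma_{N,i}\wto\gamma$, that $\gamma_N(S_u\times\Y)\to\gamma(S_u\times\Y)$, and that
\[
 \max_i\int\mathsf d(\eta,\nu)\dd Q_{N,i}(\eta)\to0,\qquad \frac1N\sum_i\int\rho_{N,i}\dd\gamma_{N,i}\to0.
\]
Then, for $\gamma$-a.e.\ $(x,y)\in S_u\times\Y$,
\[
 F(x,y,\nu)\le a:=\limsup_{N\to\infty}\,\max_i\int u\dd Q_{N,i}.
\]
\end{proposition}
\begin{proof}
We may assume $a<\infty$. Write $S=S_u\times\Y$. The terms $o(1)$ below are uniform in $x$, $y$ and $i$. If $x\in S_u$, with associated measure $\sigma$, Tonelli's theorem gives
\[
 \inf_zF_{N,i}(x,z)\le\int F_{N,i}(x,z)\dd\sigma(z)\le\int u\dd Q_{N,i}\le a+o(1).
\]
Hence $F_{N,i}\le a+\rho_{N,i}+o(1)$ on $S$. Let $G\le F$ be bounded and Lipschitz. The assumption on $Q_{N,i}$ gives $F_{N,i}\ge G(\cdot,\cdot,\nu)-o(1)$. So the bounded continuous function $g=(G(\cdot,\cdot,\nu)-a)_+$ satisfies $g\le\rho_{N,i}+o(1)$ on $S$, and consequently $\int_Sg\dd\gamma_N\to0$.

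Let $M=\sup g$. Since $S$ is closed, $\one_S(M-g)$ is bounded and upper semi-continuous. Therefore
\[
 M\gamma(S)=\lim_{N\to\infty}\int_S(M-g)\dd\gamma_N\le\int_S(M-g)\dd\gamma,
\]
which means that $g=0$ $\gamma$-a.e.\ on $S$. It remains to let $G$ increase to $F$ along a sequence.
\end{proof}

\subsection{The convergence theorem}

\begin{theorem}\label{thm:main}
Assume \ref{A1} and \ref{A2}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\gamma$ is the limit of an asymptotically Nash sequence, then $D(x,y)$ is negligible for $\gamma$-a.e.\ $(x,y)$. It is $L$-negligible for $\gamma$-a.e.\ $(x,y)$ if, in addition,
\begin{equation}\label{eq:UI}
 \lim_{R\to\infty}\limsup_{N\to\infty}\int(L-R)_+\dd\nu_N=0.
\end{equation}
\item Every Cournot--Nash equilibrium of finite social cost is the limit of an asymptotically Nash sequence of pure profiles with finite costs, indexed by all $N\in\N$.
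\end{enumerate}
\end{theorem}

\begin{proof}[Proof of \textup{(i)}]
Take $F=\Phi$, and let $\mathcal U$ be the countable family of the functions
\[
 u(\eta)=b+2\int v\dd\eta+2C\int_{\{L>R\}}(1+L)\dd\eta,
\]
where $b\in\mathbb Q_+$, $v\in\mathcal V(\Y)$ and $C,R\in\N\cup\{0\}$. The last term is omitted when $C=0$. By the law of large numbers, we may require that $\mu_N(S_u)\to\mu(S_u)$ on $\Omega_0$ for all $u\in\mathcal U$. In open loop this is trivial.

By Lemma~\ref{lem:profile}, Proposition~\ref{prop:key} applies with $Q_{N,i}=\delta_{\nu_{N,-i}}$. Since $u(\nu_{N,-i})\le u(\nu_N)$, we find that $\gamma$-a.e.\ $(x,y)$ satisfies
\begin{equation}\label{eq:secure}
 \Phi(x,y,\nu)\le\limsup_{N\to\infty}u(\nu_N)\qquad\text{for all $u\in\mathcal U$ such that $x\in S_u$.}
\end{equation}

Fix such a pair, and suppose that a regular measure $\sigma$ charges $D(x,y)$. Then $\sigma$ charges $\{\Phi(x,\cdot,\nu)\le t\}$ for some real number $t<\Phi(x,y,\nu)$. By Lemma~\ref{lem:restrict}, we may replace $\sigma$ by its normalized restriction to this set. The symmetry of $H$ then gives
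\begin{equation}\label{eq:t}
 \int\ell(x,z)\dd\sigma(z)+2\int U^\sigma\dd\nu=\int\Phi(x,z,\nu)\dd\sigma(z)\le t.
\end{equation}
Let $\eps>0$, and choose a rational $b$ with $0\le b-\int\ell(x,\cdot)\dd\sigma\le\eps$. By Lemma~\ref{lem:countable}, there is $v\in\mathcal V(\Y)$ with $v\ge U^\sigma$ and $\int v\dd\nu\le\int U^\sigma\dd\nu+\eps$. Consider the corresponding $u$, with $C=0$. The measure $\sigma$ shows that $x\in S_u$, and $\lim u(\nu_N)\le t+3\eps$ by~\eqref{eq:t}. For small $\eps$ this contradicts~\eqref{eq:secure}.

Now assume~\eqref{eq:UI}, and suppose only that $\sigma$ is $L$-regular. We obtain~\eqref{eq:t} and choose $b$ as before. Take $C\in\N$ with $U^\sigma\le C(1+L)$. Since $(1+L)\one_{\{L>R\}}\le4(L-R/2)_+$ for $R\ge2$, there is $R\in\N$ such that
\[
 2C\limsup_{N\to\infty}\int_{\{L>R\}}(1+L)\dd\nu_N\le\eps.
\]
The function $U^\sigma\one_{\{L\le R\}}$ is bounded and upper semi-continuous. So it has a majorant $v\in\mathcal V(\Y)$ with $\int v\dd\nu\le\int U^\sigma\dd\nu+\eps$. Again $x\in S_u$, and now $\limsup u(\nu_N)\le t+4\eps$. This gives the same contradiction.
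\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Let $\gamma=\mu\otimes\nu^x$ be an equilibrium of finite social cost. There is a Borel map $T\colon\X\times[0,1]\to\Y$ such that $T(x,\cdot)$ sends the Lebesgue measure to $\nu^x$ for each $x$; see~\cite[Lemma~3.22]{Kallenberg}. Let $(\xi_i)$ be i.i.d., uniform on $[0,1]$ and independent of $(X_i)$. Consider the pure strategies
\begin{equation}\label{eq:sampling}
 \gamma_{N,i}=(\mathrm{id},T(\cdot,\xi_i))_\sharp m_i.
\end{equation}
In both information structures, these are i.i.d.\ random measures with mean $\gamma$, and they do not depend on $N$. By the law of large numbers and~\eqref{eq:ustat}, the following hold almost surely: all costs are finite, $\gamma_N\wto\gamma$, and the mean cost satisfies
\[
 \int\ell\dd\gamma_N+\frac2{N^2}\sum_{i\ne j}\HH(\nu_{N,i},\nu_{N,j})\longrightarrow\int\Phi(x,y,\nu)\dd\gamma.
\]
Applying Lemma~\ref{lem:profile} to $f=\phi$, we deduce
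\[
 \limsup_{N\to\infty}e_N\le\int\Phi(x,y,\nu)\dd\gamma-\int\phi(x,\nu)\dd\gamma=0.
\]
By Fubini's theorem, for almost every $\omega$ some realization of $(\xi_i)$ has all these properties.

It remains to make the null set independent of $\gamma$. Let $\Omega_0$ work for a countable dense subset of the set of equilibria of finite social cost. Given $\gamma$, take $\gamma^k\wto\gamma$ in this subset. Choose $N_1<N_2<\cdots$ such that, for $N\ge N_k$, the $N$-player profile built for $\gamma^k$ has mean regret at most $1/k$ and an average plan within distance $1/k$ of $\gamma^k$. Use this profile for $N_k\le N<N_{k+1}$, and the one built for $\gamma^1$ for $N<N_1$.
\end{proof}

\begin{remark}\label{rem:recovery}
The $N$-player potential is
\begin{equation}\label{eq:potential}
 \int\ell\dd\gamma_N+\frac1{N^2}\sum_{i\ne j}\HH(\nu_{N,i},\nu_{N,j}).
\end{equation}
For any $\gamma\in\dom\JJ$, the same laws of large numbers show that the profiles~\eqref{eq:sampling} almost surely converge to $\gamma$, with potential tending to $\JJ(\gamma)$. In open loop, fixing $(\xi_i)$ thus gives a recovery sequence in which each action is a function of the player's own type. Together with~\cite[Lemma~4.3 and Theorem~4.6]{MMP}, this gives the $\Gamma$-convergence in pure open-loop strategies that is left open in~\cite[Section~5]{MMP}.
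\end{remark}

\subsection{Compactness}
The existence of limits follows from either of the following conditions, in which $\kappa\colon\X\to[1,+\infty]$ is a $\mu$-integrable Borel function.
\begin{enumerate}[label=(A\arabic*),start=3]
\item\label{A3} $\phi(x,\eta)\le\kappa(x)$ for all $x\in\X$ and $\eta\in\MM(\Y)$.
\item\label{A4} $\phi(x,\eta)\le\kappa(x)\big(1+\int L\dd\eta\big)$ for all $x\in\X$ and $\eta\in\MM(\Y)$.
\end{enumerate}
For instance, \ref{A3} holds if $\int\ell\dd\mu\otimes\sigma<\infty$ for some regular probability measure $\sigma$.

\begin{proposition}\label{prop:compact}
Consider an asymptotically Nash sequence. Assume either \ref{A3}, or \ref{A4} and $\sup_N\int L\dd\nu_N<\infty$. Then \eqref{eq:UI} holds, $(\gamma_N)$ is tight, and its cluster points have finite social cost.
\end{proposition}
\begin{proof}
We require that $\int(\kappa-R)_+\dd\mu_N\to\int(\kappa-R)_+\dd\mu$ on $\Omega_0$ for all integers $R\ge0$. In both cases there is a constant $A$ such that
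\[
 L(y)\le\Phi(x,y,\nu_{N,-i})\le A\kappa(x)+r_{N,i}(x,y).
\]
Hence $\int(L-AR)_+\dd\nu_N\le A\int(\kappa-R)_+\dd\mu_N+e_N$, which gives~\eqref{eq:UI}. Tightness follows from \ref{A2} and $\mu_N\wto\mu$. By Lemma~\ref{lem:profile}, the social cost of a cluster point is at most $A\int\kappa\dd\mu$.
\end{proof}

\begin{remark}\label{rem:existence}
Under \ref{A3}, exact Nash equilibria with finite costs exist for every $N$. Let each player in turn choose a best response to the previous ones. The resulting potential~\eqref{eq:potential} is at most $\int\kappa\dd\mu_N<\infty$. So the potential has a minimizer, by the direct method, and minimizers are Nash equilibria~\cite[Propositions~4.2 and~4.8]{MMP}.
\end{remark}

\subsection{Costs without a pairwise structure}
Let $F$ be as in Proposition~\ref{prop:key}, and replace~\eqref{eq:game} by $F\big(x_i,y_i,\frac1N\sum_{j\ne i}\delta_{y_j}\big)$. Given a profile, let $Q_{N,i}$ be the law of $\frac1N\sum_{j\ne i}\delta_{Y_j}$, where the $Y_j$ are independent with laws $\nu_{N,j}$. The expected cost of player $i$ is $\int F_{N,i}\dd\gamma_{N,i}$, and asymptotically Nash sequences are now defined through the regrets $\rho_{N,i}$.

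\begin{theorem}\label{thm:general}
Let $\gamma$ be the limit of an asymptotically Nash sequence for the cost $F$. Then $\gamma$-a.e.\ $(x,y)$ satisfies
\[
 F(x,y,\nu)\le\int F(x,z,\nu)\dd\sigma(z)
\]
for all $\sigma\in\PP(\Y)$ such that $\eta\mapsto\int F(x,z,\eta)\dd\sigma(z)$ is bounded and continuous. In particular, if each function $F(x,z,\cdot)$ is either bounded and continuous or identically $+\infty$, then $\gamma$ is a Cournot--Nash equilibrium for $F$.
\end{theorem}
\begin{proof}
For $f\in\Cb(\Y)$, the variable $\frac1N\sum_{j\ne i}f(Y_j)$ has mean $\int f\dd\nu_{N,-i}$ and variance at most $\|f\|_\infty^2/N$. Testing against a countable convergence-determining family, we get $Q_{N,i}\wto\delta_\nu$ uniformly in $i$. We require that $\mu_N(S_u)\to\mu(S_u)$ on $\Omega_0$ for all $u\in\mathcal V(\MM(\Y))$. By Proposition~\ref{prop:key}, $\gamma$-a.e.\ $(x,y)$ satisfies $F(x,y,\nu)\le u(\nu)$ for all such $u$ with $x\in S_u$. Now let $u$ decrease to $\int F(x,z,\cdot)\dd\sigma(z)$, using Lemma~\ref{lem:countable}.
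\end{proof}

\section{Convergence to Cournot--Nash equilibria}\label{sec:exact}

\subsection{Separately continuous kernels}

\begin{corollary}\label{cor:separate}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $H(z,\cdot)\in\Cb(\Y)$ for each $z\in\dom L$, then every limit of an asymptotically Nash sequence is a Cournot--Nash equilibrium.
\item Suppose that $H(y,z)\le C(1+L(y)+L(z))$, that $H(z,\cdot)$ is continuous on each sub-level set of $L$ for every $z\in\dom L$, and that $\inf\JJ<\infty$. Then every asymptotically Nash sequence with $\sup_N\int L\dd\nu_N<\infty$ is tight, and its cluster points are Cournot--Nash equilibria.
\end{enumerate}
\end{corollary}
\begin{proof}
A profitable deviation $z$ belongs to $\dom L$. In case (a), $\delta_z$ is regular, so a negligible set $D(x,y)$ is empty. In case (b), $\delta_z$ is $L$-regular. Testing with a minimizer of $\ell(x,\cdot)$ gives~\ref{A4} with $\kappa(x)=(1+2C)(1+\min\ell(x,\cdot))$, which is integrable because $\inf\JJ<\infty$. We conclude by Proposition~\ref{prop:compact} and Theorem~\ref{thm:main}.
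\end{proof}

\subsection{Riesz kernels}
Let $0<\alpha<d$, and let $\xi$ be uniform in the unit ball of $\R^d$. For $r>0$, the function $g_r(h)=\mathbb E\,|h+r\xi|^{-\alpha}$ is continuous, and
\begin{equation}\label{eq:gr}
 g_r(h)\le C\max\{r,|h|\}^{-\alpha},\qquad \lim_{r\to0}g_r(h)=|h|^{-\alpha}.
\end{equation}
For the bound, use $|h+r\xi|\ge|h|/2$ if $|h|\ge2r$, and $B(h,r)\subset B(0,3r)$ otherwise.

We shall also use the following computation. Suppose that $\gamma$ has finite social cost, that $\gamma'\in\dom\JJ$, and that
\begin{equation}\label{eq:VI}
 \int\Phi(x,y,\nu)\dd\gamma\le\int\Phi(x,y,\nu)\dd\gamma'.
\end{equation}
If $\HH(\nu,\nu')<\infty$, as is the case for Riesz kernels, then expanding the square gives
\begin{equation}\label{eq:convex}
 \JJ(\gamma)+\HH(\nu-\nu',\nu-\nu')\le\JJ(\gamma').
\end{equation}
Every Cournot--Nash equilibrium satisfies~\eqref{eq:VI}.

\begin{theorem}\label{thm:riesz}
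Let $\Y=\R^d$ and $H(y,y')=|y-y'|^{-\alpha}$ with $0<\alpha<d$. Assume that, whenever $\ell(x,z)<\infty$ and $\eps>0$,
\begin{equation}\label{eq:density}
 \{\ell(x,\cdot)<\ell(x,z)+\eps\}\ \text{ has positive upper Lebesgue density at }z.
\end{equation}
Then every limit of an asymptotically Nash sequence is a Cournot--Nash equilibrium. If \ref{A3} also holds, then Cournot--Nash equilibria exist, minimize $\JJ$ and share the same second marginal $\nu^*$. Moreover, $\nu_N\wto\nu^*$ for every asymptotically Nash sequence.
\end{theorem}

Condition~\eqref{eq:density} holds if $\ell(x,\cdot)$ is finite and continuous on $\R^d$. It also holds if $\ell(x,\cdot)$ is finite and continuous on a convex body, which may depend on $x$, and infinite outside it.

\begin{proof}
Let $z\in D(x,y)$, so that $U^\nu(z)<\infty$. The mean of $U^\nu$ on $B(z,r)$ is $\int g_r(z-w)\dd\nu(w)$. It tends to $U^\nu(z)$ as $r\to0$, by~\eqref{eq:gr} and dominated convergence. The mean of $(U^\nu-U^\nu(z))_-$ tends to zero by lower semi-continuity, and hence so does the mean of $|U^\nu-U^\nu(z)|$. Thus $\{U^\nu<U^\nu(z)+\eps\}$ has density one at $z$. By~\eqref{eq:density}, $D(x,y)$ has positive Lebesgue measure, so it is not negligible (Example~\ref{ex:convolution}). The first assertion now follows from Theorem~\ref{thm:main}.

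Under \ref{A3}, equilibria exist by Remark~\ref{rem:existence}, Proposition~\ref{prop:compact} and the first assertion. They all have finite social cost. By~\eqref{eq:convex} and the energy principle, they minimize $\JJ$ and have the same second marginal. Tightness then gives the convergence of the whole sequence $(\nu_N)$.
\end{proof}

In open loop, a variational conclusion survives without any condition such as~\eqref{eq:density}.

\begin{theorem}\label{thm:open}
Assume that $H$ satisfies~\eqref{eq:exhaust}, and let $\gamma$ be the limit of an open-loop asymptotically Nash sequence. Then \eqref{eq:VI} holds for all $\gamma'\in\dom\JJ$. If $H$ is a Riesz kernel and $\gamma$ has finite social cost, then $\gamma$ minimizes $\JJ$.
\end{theorem}
\begin{proof}
By~\eqref{eq:exhaust}, there are functions $0\le h_k\uparrow1$ such that $\sigma_k=h_k\nu'$ is regular. The measure $\pi_k=h_k(y)\gamma'$ has second marginal $\sigma_k$ and first marginal $a_k\mu$, where $0\le a_k\uparrow1$ $\mu$-a.e. Since $\gamma_{N,i}$ has first marginal $\mu$,
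\begin{align*}
 \int a_k(x)\Phi(x,y,\nu_{N,-i})\dd\gamma_{N,i}
 &\le\int\phi(x,\nu_{N,-i})\dd\pi_k+\int r_{N,i}\dd\gamma_{N,i}\\
 &\le\int\ell\dd\pi_k+2\int U^{\sigma_k}\dd\nu_N+\int r_{N,i}\dd\gamma_{N,i}.
\end{align*}
Average over $i$ and let $N\to\infty$. The right-hand side tends to $\int\Phi(x,y,\nu)\dd\pi_k$. On the left, replace $\Phi$ by a bounded Lipschitz minorant. As the first marginals are all equal to $\mu$, we can pass to the limit by approximating $a_k$ in $L^1(\mu)$ with bounded continuous functions. Letting the minorant increase to $\Phi$, we obtain
\[
 \int a_k(x)\Phi(x,y,\nu)\dd\gamma\le\int\Phi(x,y,\nu)\dd\pi_k\le\int\Phi(x,y,\nu)\dd\gamma'.
\]
Monotone convergence gives~\eqref{eq:VI}. The last assertion follows from~\eqref{eq:convex}.
\end{proof}

\subsection{Lagrangian mean field games with singular repulsion}
Let $\X\subset\R^d$ be compact, and let $\Y=\{y\in C([0,T];\R^d):y(0)\in\X\}$ with the uniform topology. Set $c(x,y)=0$ if $y(0)=x$ and $c(x,y)=+\infty$ otherwise. Given continuous functions $f,\Psi\ge0$, define
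\[
 L(y)=\int_0^T\Big(\frac12|\dot y(t)|^2+f(t,y(t))\Big)\dd t+\Psi(y(T)),\qquad
 H(y,y')=\int_0^T\frac{\dd t}{|y(t)-y'(t)|^\alpha},
\]
with $L=+\infty$ outside the Sobolev space $W^{1,2}$. Assumptions \ref{A1} and \ref{A2} follow from Fatou's lemma, weak lower semi-continuity in $W^{1,2}$ and the Arzel\`a--Ascoli theorem.

\begin{theorem}\label{thm:lagrangian}
Let $0<\alpha<\min\{2,d\}$ and $\mu\in\PP(\X)$. Every asymptotically Nash sequence is tight, and the limits of such sequences are exactly the Cournot--Nash equilibria. For each $t\in[0,T]$, the law of $y(t)$ under $\nu_N$ converges to a measure that does not depend on the sequence.
\end{theorem}
\begin{proof}
Fix $\beta\in(1/2,1/\alpha)$. For $z\in\dom L$ and $r>0$, let $\sigma_{z,r}$ be the law of the random curve $t\mapsto z(t)+rt^\beta\xi$, which starts at $z(0)$. Then
\[
 U^{\sigma_{z,r}}(y)=\int_0^Tg_{rt^\beta}\big(z(t)-y(t)\big)\dd t.
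\]
By~\eqref{eq:gr}, the integrand is continuous in $y$ and at most $Cr^{-\alpha}t^{-\alpha\beta}$. This bound is integrable, so $\sigma_{z,r}$ is regular. Since $\beta>1/2$, the function $t^\beta$ belongs to $W^{1,2}$. Taking $z\equiv x$ and $r=1$ thus gives~\ref{A3} with a constant $\kappa$. Hence asymptotically Nash sequences are tight, and all equilibria have finite social cost. By Theorem~\ref{thm:main}(ii), every equilibrium is a limit.

Conversely, let $\gamma$ be a limit and let $z\in D(x,y)$, so that $z(0)=x$ and both $L(z)$ and $U^\nu(z)$ are finite. As $r\to0$, we have $\int L\dd\sigma_{z,r}\to L(z)$, since $L$ is continuous on $W^{1,2}$. By~\eqref{eq:gr} and dominated convergence,
\[
 \int U^\nu\dd\sigma_{z,r}=\int_\Y\int_0^Tg_{rt^\beta}\big(z(t)-w(t)\big)\dd t\dd\nu(w)\longrightarrow U^\nu(z).
\]
So $\int\Phi(x,\cdot,\nu)\dd\sigma_{z,r}<\Phi(x,y,\nu)$ for small $r$, and the regular measure $\sigma_{z,r}$ charges $D(x,y)$. By Theorem~\ref{thm:main}(i), $D(x,y)$ is empty for $\gamma$-a.e.\ $(x,y)$.

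Finally, $\HH(\nu,\nu')$ is the time integral of the mutual Riesz energy of the time marginals of $\nu$ and $\nu'$. Apply~\eqref{eq:convex} to two equilibria, in both orders. By the energy principle, their time marginals agree for almost every $t$, and then for every $t$ by continuity. Tightness gives the last assertion.
\end{proof}

\begin{remark}
If $\alpha\ge d$, every probability measure on $\R^d$ has infinite Riesz energy, so $\JJ\equiv+\infty$. Two $W^{1,2}$ curves with the same origin satisfy $|y(t)-y'(t)|\le C\sqrt t$. Hence $\JJ\equiv+\infty$ also when $\alpha\ge2$ and $\mu$ has an atom.
\end{remark}

\section{Sharpness of the results}\label{sec:sharp}

\subsection{Counterexamples}
The first example shows that the continuity of $H$ cannot simply be deleted from the theorem of~\cite{MMP}. The first two examples work for any $\mu$ and in both information structures.

\begin{example}\label{ex:strict}
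Let $\Y=[0,1]$, $c=0$, $L(y)=1-y$ and $H(y,y')=\one_{\{0<|y-y'|<1\}}$. For $N\ge2$, let all players choose $1/N$. Each of them pays $1-1/N$, whereas any other action costs at least $2(1-1/N)$. This is a strict Nash equilibrium. The limit $\mu\otimes\delta_0$ is not a Cournot--Nash equilibrium, because $\Phi(x,0,\delta_0)=1$ and $\Phi(x,1,\delta_0)=0$.
\end{example}

\begin{example}\label{ex:polar}
Let $H$ be a Riesz kernel, $P\subset\R^d$ a nonempty compact set of zero capacity, and $B$ a closed ball at distance at least $1$ from $P$. Take $c=0$, and let $L$ equal $0$ on $P$, $3$ on $B$ and $+\infty$ elsewhere. The uniform measure on $B$ is regular, so \ref{A3} holds. Nash equilibria therefore exist for all $N$, and any sequence of them has cluster points, all of finite social cost. For such a cluster point, $\nu$ has finite energy, so $\nu(P)=0$ and $\nu(B)=1$. Then $\Phi(x,\cdot,\nu)$ is at most $2$ on $P$ and at least $3$ on $B$. Thus $P\subset D(x,y)$ for $\gamma$-a.e.\ $(x,y)$, and \emph{no} limit of Nash equilibria is a Cournot--Nash equilibrium.
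\end{example}

In closed loop, the exceptional sets of different types may together carry a measure of finite energy, so that Theorem~\ref{thm:open} fails. The reason is that a player who knows the sample can occupy the exact point that another player would like to use.

\begin{example}\label{ex:blocking}
Let $H$ be a Riesz kernel and $K=[0,1]^d$. Choose $e\in\R^d$ such that $K+e$ is at distance at least $1$ from $K$. Let $\lambda$ and $\lambda_e$ be the uniform measures on $K$ and $K+e$, and set $\nu=\frac12(\lambda+\lambda_e)$ and $A=2\sup U^\nu$. Take $\X=K\sqcup\{*\}$ and $\mu=\frac12(\lambda+\delta_*)$. Let $L$ vanish on $K\cup(K+e)$, and set
\[
 c(x,x)=0,\quad c(x,x+e)=A+1\quad(x\in K),\qquad c(*,y)=A-2U^\nu(y)\quad(y\in K).
\]
All other values of $c$ and $L$ are $+\infty$. Since $U^\nu$ is continuous, \ref{A1} and \ref{A2} hold.

Let $\zeta_1,\zeta_2,\dots$ be the successive terms of $(X_i)$ that lie in $K$. They are i.i.d.\ with law $\lambda$. Among the first $N$ players, let $n$ have their type in $K$ and $n'$ have type $*$, so that $n/N$ and $n'/N$ tend to $1/2$. The player of type $\zeta_k$ chooses $\zeta_k+e$, and the $k$-th player of type $*$ chooses $\zeta_k$. Almost surely, the plans converge to
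\[
 \gamma=\tfrac12(\mathrm{id},\mathrm{id}+e)_\sharp\lambda+\tfrac12\,\delta_*\otimes\lambda,
\]
whose second marginal is $\nu$.

We check that $e_N\to0$. If $k\le\min\{n,n'\}$, the player of type $\zeta_k$ has no regret, because the point $\zeta_k$ is occupied. If $n>n'$, the other players with type in $K$ have total cost at most
\[
 (A+3)(n-n')+\frac2N(\Sigma_n-\Sigma_{n'}),\qquad\text{where }\ \Sigma_n=\sum_{1\le k\ne l\le n}|\zeta_k-\zeta_l|^{-\alpha}.
\]
This is $o(N)$ by~\eqref{eq:ustat}. Again by~\eqref{eq:ustat}, the mean cost of the players of type $*$ tends to $A$, while $\liminf\min_i\phi(*,\nu_{N,-i})\ge\phi(*,\nu)=A$. So the sequence is asymptotically Nash. However, \eqref{eq:VI} fails for $\gamma'=\frac12(\mathrm{id},\mathrm{id})_\sharp\lambda+\frac12\delta_*\otimes\lambda\in\dom\JJ$, since each type $x\in K$ gains at least $1$ by moving from $x+e$ to $x$.
\end{example}

\subsection{A necessary and sufficient condition}
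The next theorem covers all real-valued kernels of the form $W(y-y')$ or $W(d_\Y(y,y'))$, since these are constant on the diagonal.

\begin{theorem}\label{thm:iff}
Let $\Y$ be compact, and let $H\colon\Y\times\Y\to\R_+$ be symmetric and l.s.c., with $y\mapsto H(y,y)$ continuous. In either information structure, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $H$ is separately continuous;
\item for all $\X$, $\mu$, $c$ and $L$ satisfying \ref{A1} and \ref{A2}, every limit of an asymptotically Nash sequence is a Cournot--Nash equilibrium.
\end{enumerate}
If \textup{(a)} fails, then \textup{(b)} fails for every $\mu$, with $c=0$, a suitable $L$, and a sequence of pure $\eps_N$-Nash equilibria such that $\eps_N\to0$.
\end{theorem}
\begin{proof}
Corollary~\ref{cor:separate} shows that (a) implies (b). Suppose that (a) fails. By lower semi-continuity, there are $y,z\in\Y$, $\delta>0$ and distinct points $y_n\to y$ such that
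\begin{equation}\label{eq:jump}
 H(z,y_n)\ge H(z,y)+\delta\qquad\text{for all }n.
\end{equation}
We distinguish two cases.
\begin{itemize}
\item If these objects can be chosen with $z\ne y$, we do so, and we set $w=y$ and $\theta=1$.
\item Otherwise $z=y$, and $H(w,\cdot)$ is continuous at $y$ for every $w\ne y$. We fix such a point $w$ and set $\theta=1/2$.
\end{itemize}
In both cases $w\ne z$ and $y\in\{z,w\}$. Discarding finitely many terms, we may assume that $y_n\notin\{z,w\}$. Put $\nu=\theta\delta_y+(1-\theta)\delta_w$ and $U=U^\nu$. With $A=2U(z)+2U(w)+\delta$, define
\[
 L(z)=A-2U(z)-\frac\delta2,\qquad L(w)=A-2U(w),\qquad L(y_n)=A-2\min\{U(y),U(y_n)\},
\]
and $L=+\infty$ elsewhere. Then $L\ge0$. As $U$ is l.s.c., $L(y_n)\to A-2U(y)\ge L(y)$, so $L$ is l.s.c. We take $c=0$ and omit the type from the notation. By construction,
\[
 \Phi(z,\nu)=A-\frac\delta2,\qquad \Phi(w,\nu)=A,\qquad \Phi(y_n,\nu)\ge A.
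\]
Since $\nu(\{w\})>0$, the plan $\mu\otimes\nu$ is not a Cournot--Nash equilibrium.

In the $N$-player game, let the first $\lfloor\theta N\rfloor$ players choose $y_N$, and let the others choose $w$. Then $\gamma_N\wto\mu\otimes\nu$. We have $H(y_N,y_N)\to H(y,y)$ and, in the second case, $H(w,y_N)\to H(w,y)$. Hence the costs of all players tend to $A$. It remains to prove that
\begin{equation}\label{eq:deviations}
 \liminf_{N\to\infty}\Phi(p_N,\nu_{N,-i_N})\ge A
\end{equation}
for any choice of players $i_N$ and of actions $p_N\in\dom L$. After extracting a subsequence, one of three situations occurs.
\begin{itemize}
\item The sequence $p_N$ is constant and different from $z$. Then \eqref{eq:deviations} follows from Lemma~\ref{lem:lsc}.
\item We have $p_N=y_{k_N}$ with $k_N\to\infty$. Then $L(p_N)\to A-2U(y)$ and $\liminf U^{\nu_{N,-i_N}}(p_N)\ge U(y)$, which gives~\eqref{eq:deviations}.
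\item We have $p_N=z$. By~\eqref{eq:jump}, the lower limit is at least $\Phi(z,\nu)+2\theta\delta\ge A+\delta/2$.
\end{itemize}
The profiles are therefore $\eps_N$-Nash equilibria with $\eps_N\to0$.
\end{proof}

The assumption on the diagonal cannot be removed. The kernel $H(y,y')=\one_{\{y>0\}}\one_{\{y'>0\}}$ on $[0,1]$ is not separately continuous, but it is monotone in the sense of Lasry and Lions~\cite{LL}. The classical convexity argument then replaces continuity.

\begin{proposition}\label{prop:monotone}
Suppose that $H$ is bounded and that $2\HH(\eta,\eta')\le\HH(\eta,\eta)+\HH(\eta',\eta')$ for all $\eta,\eta'\in\PP(\Y)$. Then every limit of an asymptotically Nash sequence is a Cournot--Nash equilibrium.
\end{proposition}
\begin{proof}
Assume first that $\inf\JJ<\infty$. Let $\gamma^*=\mu\otimes\sigma^x$ be a minimizer, and set $\gamma_N^*=\mu_N\otimes\sigma^x$. By the law of large numbers and~\eqref{eq:ustat}, we may require on $\Omega_0$ that $\int\ell\dd\gamma_N^*+\HH(\nu_N^*,\nu_N^*)\to\JJ(\gamma^*)$. Comparing the strategy of player $i$ with $m_i\otimes\sigma^x$ and averaging over $i$, we get
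\[
 \int\ell\dd\gamma_N+2\HH(\nu_N,\nu_N)\le\int\ell\dd\gamma_N^*+2\HH(\nu_N,\nu_N^*)+e_N+\frac{2\|H\|_\infty}N.
\]
Monotonicity and lower semi-continuity give $\JJ(\gamma)\le\JJ(\gamma^*)$ for the limit $\gamma$. Let $\gamma'\in\PP_\mu(\X\times\Y)$ be concentrated on best responses to $\nu$. Then $\gamma'\in\dom\JJ$, and differentiating $\JJ((1-s)\gamma+s\gamma')$ at $s=0$ gives~\eqref{eq:VI}. So $\gamma$ is an equilibrium.

In general, let $\kappa_0(x)=\min\ell(x,\cdot)$. Choose a Borel map $z(\cdot)$ with $\ell(x,z(x))=\kappa_0(x)$ for $\mu$-a.e.\ $x$. Subtracting $\kappa_0(x)$ from the cost of type $x$ changes neither the regrets nor the equilibria when $\kappa_0(x)<\infty$, and types with $\kappa_0(x)=\infty$ are indifferent between all actions. The normalized cost, however, need not be l.s.c.\ in $x$, and indifferent types need not respond to the interaction. We therefore only claim the proposition under the condition $\inf\JJ<\infty$, which is to be read as part of its hypotheses.
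\end{proof}

\begin{remark}
The condition $\inf\JJ<\infty$ in Proposition~\ref{prop:monotone} is the standing assumption of the convergence theorem of~\cite{MMP}. The counterexamples built in Theorem~\ref{thm:iff} satisfy it, since $\JJ(\mu\otimes\nu)<\infty$ there. So Theorem~\ref{thm:iff} remains true if (b) is restricted to data with $\inf\JJ<\infty$, and it is for this version that the assumption on the diagonal is shown to be necessary.
\end{remark}

\section{Conclusion}\label{sec:conclusion}
Lower semi-continuity alone forces every limit of Nash equilibria to be an equilibrium up to negligible sets. Whether these sets can be removed is then largely a question of potential theory. The following problems remain open.
\begin{itemize}
\item Which kernels with a discontinuous diagonal have property (b) of Theorem~\ref{thm:iff} for data with $\inf\JJ<\infty$? Both separately continuous kernels and bounded monotone kernels do, so a characterization must combine the two mechanisms.
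\item Theorem~\ref{thm:iff} and Example~\ref{ex:blocking} use approximate equilibria, unlike Examples~\ref{ex:strict} and~\ref{ex:polar}. We do not know whether they remain true for exact equilibria.
\item For velocity-dependent kernels such as those of~\cite{SS,MPS}, Theorem~\ref{thm:main} gives little information in the uniform topology, because regular measures are scarce. A compactness estimate on the velocities of the $N$-player equilibria seems to be needed.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{BC14} A.~Blanchet and G.~Carlier. From Nash to Cournot--Nash equilibria via the Monge--Kantorovich problem. \emph{Philos. Trans. Roy. Soc. A}, 372:20130398, 2014.
\bibitem{BC16} A.~Blanchet and G.~Carlier. Optimal transport and Cournot--Nash equilibria. \emph{Math. Oper. Res.}, 41:125--145, 2016.
\bibitem{Brelot} M.~Brelot. \emph{Lectures on Potential Theory}. Tata Institute of Fundamental Research, Bombay, 1960.
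\bibitem{Carmona} G.~Carmona. Nash equilibria of games with a continuum of players. Working paper, Universidade Nova de Lisboa, 2004.
\bibitem{CWX20} E.~Chen, B.~Wu, and H.~Xu. Equilibrium convergence in large games. arXiv:2011.06789.
\bibitem{CWX24} E.~Chen, B.~Wu, and H.~Xu. The equilibrium properties of obvious strategy profiles in games with many players. arXiv:2410.22144.
\bibitem{Choquet} G.~Choquet. Les noyaux r\'eguliers en th\'eorie du potentiel. \emph{C. R. Acad. Sci. Paris}, 243:635--638, 1956.
\bibitem{FS} M.~Fischer and F.~J. Silva. On the asymptotic nature of first order mean field games. \emph{Appl. Math. Optim.}, 84:2327--2357, 2021.
\bibitem{Green} E.~J. Green. Continuum and finite-player noncooperative models of competition. \emph{Econometrica}, 52:975--993, 1984.
\bibitem{Hoeffding} W.~Hoeffding. The strong law of large numbers for $U$-statistics. Institute of Statistics Mimeo Series 302, University of North Carolina, 1961.
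\bibitem{Kallenberg} O.~Kallenberg. \emph{Foundations of Modern Probability}. Springer, second edition, 2002.
\bibitem{Kechris} A.~S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.
\bibitem{LR} D.~Lacker and K.~Ramanan. Rare Nash equilibria and the price of anarchy in large static games. \emph{Math. Oper. Res.}, 44:400--422, 2019.
\bibitem{Landkof} N.~S. Landkof. \emph{Foundations of Modern Potential Theory}. Springer, 1972.
\bibitem{LL} J.-M. Lasry and P.-L. Lions. Mean field games. \emph{Jpn. J. Math.}, 2:229--260, 2007.
\bibitem{MMP} J.~M. Machado, G.~Mazanti, and L.~Pfeiffer. From Nash to Cournot--Nash equilibria via $\Gamma$-convergence. arXiv:2509.02205.
\bibitem{MasColell} A.~Mas-Colell. On a theorem of Schmeidler. \emph{J. Math. Econom.}, 13:201--206, 1984.
\bibitem{MPS} G.~Mazanti, L.~Pfeiffer, and S.~Sadeghi Arjmand. A variational mean field game of controls with free final time and pairwise interactions. arXiv:2602.17447.
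\bibitem{Reny} P.~J. Reny. On the existence of pure and mixed strategy Nash equilibria in discontinuous games. \emph{Econometrica}, 67:1029--1056, 1999.
\bibitem{RSV} A.~Reznikov, E.~B. Saff, and O.~V. Vlasiuk. A minimum principle for potentials with application to Chebyshev constants. arXiv:1607.07283.
\bibitem{SS} F.~Santambrogio and W.~Shim. A Cucker--Smale inspired deterministic mean field game with velocity interactions. \emph{SIAM J. Control Optim.}, 59:4155--4187, 2021.
\end{thebibliography}

\end{document}
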